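# A short proof that the curves not carried by a train track are quasi-convex

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gadre and Schleimer proved that the curves not carried by a train track form a quasi-convex subset of the curve graph. We give a short proof by curve surgery. It applies to every train track and gives a constant independent of the surface.

## 1. Introduction

Let $S$ be a compact, connected, oriented surface, and let $\mathcal C(S)$ be its curve graph.

**Theorem.** *There is a universal constant $K$ with the following property. Let $\tau$ be any train track on $S$, and let $a,a'$ be curves not carried by $\tau$. Then every geodesic from $a$ to $a'$ in $\mathcal C(S)$ lies in the $K$-neighbourhood of the set of curves not carried by $\tau$.*

We do not assume that $\tau$ is large, recurrent or transversely recurrent.

**Previous work.** Masur and Minsky proved that $\mathcal C(S)$ is hyperbolic [MM1]. They also proved that the vertex cycles of a splitting sequence form a quasi-convex set, and hence so do the curves carried by a track [MM2]. The constants for splitting sequences were later improved by Aougab and made uniform by Hamenstädt; see the introduction of [V].

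The theorem above, with $K$ depending on $S$, is due to Gadre and Schleimer [GS]. To my knowledge theirs is the only proof in the literature. It uses both theorems of Masur and Minsky, the second in a form extended to tracks that are not transversely recurrent. Its main step constructs a non-carried curve near any carried curve whose support is large but not maximal. That step needs two criteria for a curve not to be carried, two existence lemmas for diagonals, and a long case analysis to close up a diagonal.

**What is new.** The contribution is the proof, which has two steps involving $\tau$.

1. Every track has a dual curve $b$, which forms no bigon with any curve running along the track (Section 3).
2. A non-carried curve can be surgered towards $b$ while remaining non-carried. The surgery splits it into two simpler curves, and if both were carried then it would be carried too (Section 4).

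A standard argument, included in Section 5, shows that such surgeries follow geodesics. Thus we never have to recognise a particular curve as non-carried. We use no splitting sequences and no lemma of [GS]. We do not assume hyperbolicity of $\mathcal C(S)$, and the low-complexity surfaces need no separate proof.

**Borrowed ideas.** Index counting is used as in [MMS, GS], and curves meeting a track efficiently are classical [PH]. Surgery at two or three intersection points goes back to Lickorish [L]; the closing construction in Lemma 3 appears in Webb [W]. Section 5 adapts the bicorn argument of Przytycki and Sisto [PS], which follows [HPW]. Surgery that stays inside a given set of curves was used for disc sets in [MM2, V] and for non-separating curves in [R].

## 2. Conventions and quoted facts

A *curve* is an essential, non-peripheral simple closed curve. The vertices of $\mathcal C(S)$ are isotopy classes of curves, and edges record disjointness. For the one-holed torus and the four-holed sphere, edges instead record intersection number one and two respectively, giving the Farey graph. We write $d$ for distance and $i$ for geometric intersection number. For a closed 1-manifold $z$, the number $i(z,b)$ is the sum over the components of $z$.

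A *bigon* of two transverse simple closed curves is an embedded disc bounded by one arc of each, with interior disjoint from both. We quote four facts, none of which concerns train tracks.

**(F1)** Two transverse simple closed curves are in minimal position if and only if they have no bigon [FM, Proposition 1.7].

**(F2)** Minimal position for a pair of non-isotopic curves is unique up to ambient isotopy [FM, Lemma 2.9].

**(F3)** For all curves, $d(x,y)\le 2i(x,y)+1$ [MM1, Lemma 2.1]. In the Farey graph this follows from the Euclidean algorithm.

**(F4)** ([B, Proposition 3.1], after Masur and Schleimer.) For every $h$ there is an $r$ with the following property. Suppose that to each pair of vertices $x,y$ of a connected graph we assign a connected subgraph $L(x,y)$ containing them. Suppose that

- $L(x,y)$ has diameter at most $h$ whenever $d(x,y)\le1$, and
- $L(x,y)$ lies in the $h$-neighbourhood of $L(x,z)\cup L(z,y)$ for all $x,y,z$.

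Then $L(x,y)$ is within Hausdorff distance $r$ of every geodesic from $x$ to $y$.

**Tracks.** Our definitions are those of [GS]. The tie neighbourhood $N$ of $\tau$ has one rectangle for each branch, foliated by vertical *ties*. At each switch, two rectangle ends are glued to the outer thirds of a third rectangle end. We call the remaining middle third a *cusp*. The horizontal edges of the rectangles join up into arcs and circles, which we call the *sides* of $N$.

The *index* of a surface $D$ with right-angled corners is
$$\operatorname{ind}D=\chi(D)-\tfrac14\#\{\text{convex corners}\}+\tfrac14\#\{\text{reflex corners}\}.$$
Arcs transverse to the ties count as perpendicular to them. Index is additive under cutting, and rectangles have index zero. By the definition of a *train track*, every complementary region of $N$ has negative index. In particular $\chi(S)<0$.

An embedded 1-manifold is *legal* if it lies in the interior of $N$ and is transverse to the ties. A curve is *carried* if it is isotopic to a legal one.

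## 3. A dual curve

**Lemma 1.** *There is a simple closed curve $b$, meeting $N$ in finitely many whole ties, such that every piece of $S-(N\cup b)$ has index at most zero. The pieces meeting $\partial S$ have negative index.*

*Proof.* If some side of $N$ is a circle, push it slightly out of $N$ to get $b$. This only cuts an annulus of index zero off one complementary region.

Otherwise sides and cusps alternate along $\partial N$. Give $\partial N$ the boundary orientation. For each side $h$, let $p_h$ be the point one third of the way along the first rectangle edge in $h$. Let $T_h$ be the tie starting at $p_h$, and let $q_h$ be its other endpoint.

The two horizontal edges of a rectangle are oppositely oriented, so $q_h$ is two thirds of the way along its edge. Hence the ties $T_h$ are disjoint. Also, if $q_h$ lies on the side $g$, then it comes after $p_g$.

From $q_h$, follow $\partial N$ forwards to the next $p$-point. Call that point $p_{f(h)}$, and call the path $e_h$. This path contains exactly one cusp.

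The map $f$ on the finite set of sides has a periodic orbit $O$. The paths $e_h$ for $h\in O$ end at distinct $p$-points and contain no other $p$-points, so they are disjoint. Therefore
$$\bigcup_{h\in O}(T_h\cup e_h)$$
is a simple closed curve. Push the interior of each $e_h$ slightly out of $N$ to obtain $b$.

Each pushed arc cuts a rectangle off a complementary region: its corners are the two ends of the arc and the two ends of the cusp. By additivity, what remains of each region has its original negative index. ∎

Fix this $b$ for the track $\tau$.

**Lemma 2.**

1. *The curve $b$ is essential and non-peripheral.*
2. *Every legal closed 1-manifold $z$ satisfies $i(z,b)=|z\cap b|$.*
3. *Any two carried curves have legal representatives in minimal position.*

*Proof.* Consider a subsurface $D$ whose frontier consists of legal arcs, subarcs of ties and arcs of $b$, with corners only where a legal arc meets a tie. Ties cut $D\cap N$ into rectangles, and the rest of $D$ is a union of pieces from Lemma 1. Thus
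$$\operatorname{ind}D\le0,\quad\text{with strict inequality if $D$ meets }\partial S. \tag{$*$}$$

A disc bounded by $b$ would have index $1$. A peripheral annulus bounded by $b$ would have index $0$ and meet $\partial S$. A bigon between $b$ and a component of $z$ would have index $1/2$. All three contradict $(*)$. With (F1), this proves (1) and (2).

For (3), choose transverse legal representatives with the fewest crossings, and suppose they have a bigon. Call a corner of the bigon *sharp* if both of its edges leave it on the same side of the tie through it. Cut off each sharp corner by a short arc of a tie, and round each other corner to a legal arc. If $k$ corners were sharp, the resulting disc has index $1-k/2$. So $k=2$ by $(*)$.

Exchanging the two edges of the bigon between the curves therefore keeps both curves legal. It preserves their isotopy classes and, after a small perturbation, removes two crossings. This is a contradiction. ∎

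## 4. Surgery

### Curves built from an arc

In this subsection $a$ and $b$ are any two curves in minimal position. Choose a collar $b\times[-1,1]$ which $a$ crosses in vertical segments. Let $J\subset b$ be an arc that meets $a$ and has its endpoints off $a$. Put $Q=J\times[-1,1]$.

A *$J$-curve of $a$* is a simple closed curve obtained by keeping some of the arcs of $a-Q$ and joining their ends by straight segments from the bottom of $Q$ to the top. These segments are its *strands*, and their number is its *weight*. The weight also equals the number of arcs kept. A $J$-curve is *short* if its weight is at most two. Note that $a$ itself is a $J$-curve.

**Lemma 3.**

1. *Every $J$-curve is in minimal position with $b$, and so is essential and non-peripheral.*
2. *Two $J$-curves of $a$, of weights $m$ and $n$, have intersection number at most $mn$.*
3. *Suppose a subarc $P\subset a$ meets $J$ in its two endpoints and exactly one other point. Then some short $J$-curve uses only arcs of $P-Q$.*

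*In particular, a short $J$-curve exists for every $J$.*

*Proof.* (1) Let $c$ be a $J$-curve. After sliding its ends along $J$, each arc of $c-b$ is an arc of $a-b$. So a bigon between $c$ and $b$ would give one between $a$ and $b$. By (F1), $i(c,b)=|c\cap b|>0$.

(2) Push the curves apart along their common arcs, keeping the strands straight. Any two strands cross at most once.

(3) If one of the two arcs of $P-Q$ joins the top of $Q$ to the bottom, close it with one strand. Otherwise one arc has both ends on the top and the other has both ends on the bottom. Join them by two disjoint strands.

For the last statement, use (3) if $|a\cap J|\ge3$, and otherwise take $a$ itself. ∎

### The key step

A *smoothing* of two transverse curves is a closed 1-manifold obtained by resolving each crossing in one of the two possible ways.

**Proposition 4.** *Let $b$ be the dual curve of Lemma 1. Let $a$ be a non-carried curve in minimal position with $b$. For every arc $J\subset b$ as above, some short $J$-curve of $a$ is not carried.*

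*Proof.* Since $a$ is a $J$-curve, there is a non-carried $J$-curve $c$ of least weight. Suppose its weight is at least three. Orient $c$. We split it into two curves $x$ and $y$ by changing two or three consecutive strands. Write these strands as $[s_j,t_j]$, with $s_j$ on the bottom of $Q$ and $t_j$ on the top.

*Case 1: two adjacent strands have the same direction.* Deleting them from $c$ leaves an arc $u$ joining $t_1$ to $s_2$ and an arc $v$ joining $t_2$ to $s_1$. Put
$$x=u\cup[s_2,t_1],\qquad y=v\cup[s_1,t_2].$$
These curves cross once.

*Case 2: the directions alternate.* Take three consecutive strands. Orient $c$ so that the outer two point up. Number them from the left or from the right, so that $c$ visits them in the cyclic order $1,2,3$. Deleting them leaves arcs $u$ from $t_1$ to $t_2$, $v$ from $s_2$ to $s_3$, and $w$ from $t_3$ to $s_1$. Put
$$x=w\cup[s_1,t_3],\qquad y=u\cup v\cup[s_2,t_1]\cup[s_3,t_2].$$
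These curves cross twice.

In both cases the new strands lie in the trapezoid spanned by the deleted ones, so they miss all other strands of $c$. Thus $x$ and $y$ are $J$-curves of smaller weight than $c$. By minimality, both are carried.

Resolving every crossing of $x\cup y$ vertically gives back $c$, up to isotopy. Any other smoothing $z$ agrees with $c$ outside the trapezoid. Inside the trapezoid it has the same number of arcs as $c$, but one of them has both ends on the top or both on the bottom. So $z$ can be isotoped to meet $b$ fewer times than $c$ does. By Lemma 3(1),
$$i(z,b)<i(c,b)\quad\text{for every smoothing $z$ other than the vertical one.}\tag{$**$}$$

Next, $x$ and $y$ are in minimal position. In Case 1 they cross only once. In Case 2, suppose they have a bigon. At each corner, a smoothing either opens the bigon or closes it off. Opening both corners, or closing both, gives a disconnected 1-manifold. The two remaining smoothings are isotopic to each other across the bigon. Since $c$ is connected, it is one of these two, which contradicts $(**)$.

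By Lemma 2(3) and (F2), we can now isotope the union $x\cup y$ to a union $x'\cup y'$ of two legal curves, with crossings off $b$. This preserves the isotopy class of each smoothing.

All smoothings of $x'\cup y'$ meet $b$ in the same number $n$ of points. One of them is isotopic to $c$, so $i(c,b)\le n$. On the other hand, resolving each crossing transversely to the ties gives a legal smoothing $z$. By Lemma 2(2),
$$i(z,b)=n\ge i(c,b).$$
By $(**)$, this legal smoothing is isotopic to $c$. So $c$ is carried, a contradiction. ∎

## 5. Short curves follow geodesics

This section does not involve $\tau$. For any curves $a,b$, let $R(a,b)\subset\mathcal C(S)$ consist of $a$, $b$ and the short $J$-curves of $a$, for all arcs $J\subset b$. By (F2), this set depends only on the isotopy classes of $a$ and $b$. Below, *close* means within a distance bounded by a universal constant.

**Lemma 5.** *For any curves $a,a',b$, every point of a geodesic from $a$ to $a'$ is close to $R(a,b)\cup R(a',b)$.*

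*Proof.* We check three properties of the sets $R(a,b)$, for arbitrary $a$ and $b$.

*(i) The 13-neighbourhood of $R(a,b)$ is connected.*

Start with a short $J$-curve. Lengthen $J$, adding one point of $a\cap b$ at a time, until it contains them all. Choose a short curve at each stage. If $J'$ is the stage after $J$, then a short $J$-curve is a $J'$-curve of weight at most three. By Lemma 3(2), consecutive choices have intersection number at most six. The last choice meets $b$ at most twice. Finally, $a$ is either disjoint from $b$ or is itself a short $J$-curve for a small $J$. Now apply (F3).

*(ii) If $d(a,b)\le1$, then every curve of $R(a,b)$ is close to $b$.*

Indeed, every $c\in R(a,b)$ has $i(c,b)\le i(a,b)\le2$.

*(iii) For any curve $e$, every $c\in R(a,b)$ is close to $R(e,a)\cup R(e,b)$.*

Put $a,b,e$ pairwise in minimal position, without triple points. We may assume that $c\ne a,b$, so $c$ is a short $J$-curve. Take the endpoints of $J$ off $e$. Let $\mathcal E$ consist of $J$ and the closures of the one or two arcs of $a-J$ used by $c$. Then $c$ is homotopic to a loop that runs once along each of these arcs of $a$ and at most twice along any part of $J$.

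If $e$ meets each arc of $\mathcal E$ at most twice, then $i(c,e)\le8$. Since $e\in R(e,a)$, we are done.

Otherwise, take a minimal subarc $P\subset e$ that meets some $E\in\mathcal E$ three times. It meets each other arc of $\mathcal E$ at most twice. Apply Lemma 3(3) to $P$ and $E$. This gives $c'\in R(e,a)\cup R(e,b)$, homotopic to a loop that runs at most twice along any part of $P\cup E$.

The union of $P$ and the arcs of $\mathcal E$ is a graph with at most $13$ vertices: at most six endpoints of arcs of $\mathcal E$, and at most seven points on $P$. Each vertex has valence at most four. Each of our two loops uses each edge at most twice, and so visits each vertex at most four times. Pushing the loops apart along the edges gives $i(c,c')\le13\cdot16$. With (F3), this proves (iii).

Taking $e$ parallel to $b$ in (iii) shows that every curve of $R(a,b)$ is close to $R(b,a)$. So the order of the arguments does not matter, up to a universal error. Hence the subgraphs spanned by the 13-neighbourhoods of the sets $R(\cdot,\cdot)$ satisfy the hypotheses of (F4), with a universal $h$.

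By (F4), every point of a geodesic from $a$ to $a'$ is close to $R(a,a')$. By (iii) and the symmetry just noted, it is close to $R(a,b)\cup R(a',b)$. ∎

## 6. Proof of the theorem

Let $a,a'$ be non-carried curves, and let $b$ be the dual curve of Lemma 1. Every member of $R(a,b)$ has intersection number at most four with some non-carried curve:

- The curve $a$ is itself non-carried.
- For a short $J$-curve, use the non-carried short $J$-curve of Proposition 4, together with Lemma 3(2).
- The curve $b$ is either disjoint from $a$, or meets at most twice the curve given by Proposition 4 for an arc $J$ containing $a\cap b$.

The same holds for $R(a',b)$. By (F3), the set $R(a,b)\cup R(a',b)$ lies within distance $9$ of the non-carried curves. By Lemma 5, every geodesic from $a$ to $a'$ lies within a universal distance of this set. ∎
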